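\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it Proof.} }
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{center}
{\large\bf Franklin Type Theorems for an Arbitrary Smallest Part}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm
\noindent{\bf Abstract.} Chen and Liu gave a Franklin type involution showing that the signed number of partitions of $n$ into distinct parts with odd smallest part vanishes unless $n$ is a square. We extend their involution to every modulus. We then allow the smallest part to range over an arbitrary set $S$, and find the exact growth rate of the signed count in terms of the dilogarithm. Unless $S$ eventually has period two, the count exceeds $e^{0.4516\sqrt n}$ in absolute value infinitely often. The optimal constant is attained by the multiples of three, and all sets that are not eventually periodic share one rate, approximately $0.888$. More generally, we treat all integer weights of size $e^{o(\sqrt s)}$ on the smallest part $s$. For these weights, the only lacunary identities are the linear combinations of Euler's pentagonal number theorem and the theorem on squares.

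\medskip
\noindent{\bf Keywords}: Franklin type involution, smallest part, lacunary series, dilogarithm, P\'olya--Carlson theorem.

\noindent{\bf AMS Mathematical Subject Classifications}: 05A17, 11P81, 11P82

\section{Introduction}

This paper determines how much cancellation takes place when partitions into distinct parts are counted with a sign and an arbitrary condition is placed on the smallest part. Our starting point is the Franklin type involution for squares of Chen and Liu \cite{CL}, which we also extend to every modulus.

Let $D(n)$ be the set of partitions of $n\ge1$ into distinct parts. Write $\ell(\lambda)$ for the number of parts of $\lambda$ and $s(\lambda)$ for its smallest part. For a function $c$ on the positive integers, put
\begin{equation}\label{fc}
f_c(n)=\sum_{\lambda\in D(n)}(-1)^{\ell(\lambda)}c(s(\lambda)).
\end{equation}
When $c$ is the indicator function of a set $S$, we write $f_S$. A sequence is called \emph{lacunary} if it vanishes outside a set of density zero.

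For $c=1$, Euler's theorem, proved combinatorially by Franklin, says that $f_c(n)$ is $(-1)^k$ for $n=k(3k\pm1)/2$ and is zero otherwise. For the set of odd numbers we have
\begin{equation}\label{sq}
f_{\rm odd}(n)=\begin{cases}(-1)^k,&\text{if } n=k^2,\\ 0,&\text{otherwise}.\end{cases}
\end{equation}
This form is due to Alladi \cite{Al1,Al2}, and is equivalent to an earlier problem of Andrews \cite[pp.~156--157]{An}. Bessenrodt and Pak \cite{BP} treated these partitions by an involution. The involution of Chen and Liu proves \eqref{sq} together with two weighted refinements of Alladi, which come from partial theta identities of Ramanujan and Andrews.

Other weights have also been studied. For $c(s)=s$, the number $-f_c(n)$ counts the divisors of $n$ \cite{Uc,BS}, and identities for $c(s)=s^jz^s$ can be found in \cite{GLV}. Ono, Schneider and Wagner \cite{OSW} considered the generating function of $f_S$ for general $S$. They noted that it is lacunary for the odd and for the even numbers, and related its limit at $q=1$ to the density of $S$. Marashdeh \cite{Ma} has recently investigated the radial and non-radial behaviour of these series for bounded weights.

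Our first result, Theorem \ref{inv}, is an involution on the partitions into distinct parts whose smallest part is not divisible by $m$. It preserves the whole sequence of nonzero residues modulo $m$, as well as an analogue of Alladi's gap statistic. The case $m=2$ gives \eqref{sq} and both refinements. For $m\ge3$ it has many fixed points, and one may ask whether another involution, or another condition on the smallest part, could do better.

The main result settles this question. Call $c$ \emph{admissible} if it takes integer values and $\log^+|c(s)|=o(\sqrt s)$, where $\log^+x=\max(\log x,0)$. Let $\Sigma_c$ be the set of singular points of $C(z)=\sum_{s\ge1}c(s)z^s$ on the unit circle. Theorem \ref{main} states that for every admissible $c$,
\begin{equation}\label{growth}
\gamma(c):=\limsup_{n\to\infty}\frac{\log^+|f_c(n)|}{\sqrt n}
=\max_{z\in\Sigma_c}\,2\re\sqrt{\Li_2(z)-\frac{\pi^2}6}.
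\end{equation}
Here $\Li_2$ is the dilogarithm, the square root has nonnegative real part, and the maximum of the empty set is $0$. It follows that $\gamma(c)$ is either $0$ or at least $0.4516\ldots$, and that this constant is best possible.

Finally, Theorem \ref{lac} shows that for admissible $c$,
\begin{equation}\label{lacintro}
f_c \text{ is lacunary}\quad\Longleftrightarrow\quad c(s+2)=c(s)\ \text{ for all } s\ge1.
\end{equation}
Thus \eqref{sq} and Euler's theorem span all lacunary identities of this kind. Some restriction on the size of $c$ is necessary. Indeed, $f_c(n)+c(n)$ is an integer combination of $c(1),\ldots,c(n-1)$, so every integer sequence is of the form $f_c$.

Several ideas are borrowed. Our involution follows the three steps of \cite{CL}, with an exchange of Vahlen's type (see \cite{BP}) as the middle step. The use of residue sequences is in the spirit of Stockhofe's bijection (see \cite{XK}), and Lemma \ref{word} is a bijective form of a special case of Stanley's shuffle theorem \cite{St}. The square root of the dilogarithm is known to govern the coefficients of $1/(zq;q)_\infty$, by work of Boyer and Goh \cite{BG} and of Bridges, Franke and Garnowski \cite{BFG}. Our estimates for periodic weights are variations on such methods, and those near $q=1$ may overlap with \cite{Ma}. The step that reaches arbitrary weights is Proposition \ref{cont}. Its proof adapts a weighted maximum argument familiar from analytic microlocal analysis, together with the Laplace transform argument behind P\'olya's theorem on indicator diagrams.

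\section{A Franklin type involution for any modulus}

In this section we fix $m\ge2$ and construct an involution on the set $P_m$ of nonempty partitions into distinct parts whose smallest part is not divisible by $m$.

For a word $r=r_1\cdots r_l$ on $\{1,\ldots,m\}$, let $\bar r$ be the word obtained by deleting all letters $m$, and let $W(r)$ be the sum of the indices $i<l$ with $r_i\le r_{i+1}$. For $\lambda=(\lambda_1,\ldots,\lambda_l)\in P_m$, let $r(\lambda)$ be the word with $r_i\equiv\lambda_i\pmod m$. Put $\lambda_{l+1}=0$ and
\[
w(\lambda)=\overline{r(\lambda)},\qquad
\delta(\lambda)=\sum_{i=1}^l\left\lceil\frac{\lambda_i-\lambda_{i+1}}m\right\rceil .
\]

\begin{thm}\label{inv}
There is an explicit involution on $P_m$ that preserves $|\lambda|$, $w(\lambda)$ and $\delta(\lambda)$. For each nonempty word $w=w_1\cdots w_k$ on $\{1,\ldots,m-1\}$ it has exactly one fixed point with $w(\lambda)=w$. On all other partitions it changes the number of parts divisible by $m$ by one. Moreover,
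\begin{equation}\label{wid}
\sum_{\lambda\in P_m,\ w(\lambda)=w}(-1)^{\ell(\lambda)}a^{\delta(\lambda)}q^{|\lambda|}
=(-a)^kq^{w_1+\cdots+w_k+mW(w)}.
\end{equation}
\end{thm}

We first encode the positions of the letters $m$. For a finite set $\rho$ of positive integers, $|\rho|$ denotes the sum of its elements.

\begin{lem}\label{word}
Let $w$ be as above and let $j\ge0$. There is a bijection $r\mapsto\rho(r)$ from the words of length $k+j$ with $\bar r=w$ and last letter different from $m$ onto the $j$-subsets of $\{1,\ldots,k+j-1\}$, such that $|\rho(r)|=j+W(r)-W(w)$.
\end{lem}

\pf We define $\rho(r)\subseteq\{1,\ldots,l-1\}$ for every word $r$ of length $l\ge1$, starting with $\rho(r)=\emptyset$ for $l=1$. For $l\ge2$, let $r^-=r_1\cdots r_{l-1}$ and $\bar r=w_1\cdots w_k$. Put $\varepsilon=1$ if $r_{l-1}=m$, and $\varepsilon=0$ otherwise.
\begin{itemize}
\item[(a)] If $r_l=m$, or if $k\ge2$ and $w_{k-1}>w_k$, take $\rho(r^-)$ and adjoin $l-1$ when $\varepsilon=1$.
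\item[(b)] Otherwise, add $1$ to each element of $\rho(r^-)$ and adjoin $1$ when $\varepsilon=1$.
\end{itemize}
Then $\rho(r)$ has $j(r)$ elements, where $j(r)$ is the number of letters $m$ in $r^-$. We claim that
\[
|\rho(r)|=j(r)+W(r)-W(\bar r)-(l-1)[r_l=m],
\]
where the bracket is $1$ if $r_l=m$ and $0$ otherwise. This holds for $l=1$. On passing from $r^-$ to $r$ in case (a), both sides increase by $\varepsilon+\varepsilon(l-2)$. In case (b), the left side increases by $j(r)=l-k$, and the right side by
\[
\varepsilon+(1-\varepsilon)(l-1)-(k-1)+\varepsilon(l-2)=l-k.
\]
This proves the claim.

The word $\bar r$ and the letter $r_l$ determine which case applies. Then $\rho(r)$ determines $\varepsilon$ and $\rho(r^-)$, and hence also $r_{l-1}$. By induction the map in the lemma is injective. Both sets have $\binom{k+j-1}{j}$ elements, so it is a bijection. \qed

\noindent{\it Proof of Theorem \ref{inv}.}

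\noindent Step 1. Let $\lambda\in P_m$ have $l=k+j$ parts, of which $j$ are divisible by $m$, and put $r=r(\lambda)$, $w=\bar r$. Write $\lambda_i-\lambda_{i+1}=g_i+mn_i$ with $1\le g_i\le m$, and let $\sigma$ be the partition with $n_i$ parts equal to $i$. We have $g_l=r_l$ and $g_i=r_i-r_{i+1}+m[r_i\le r_{i+1}]$ for $i<l$. So $\lambda$ is determined by $r$ and $\sigma$, and $|\lambda|=\sum r_i+mW(r)+m|\sigma|$.

Regard $\rho=\rho(r)$ as a partition into distinct parts. By Lemma \ref{word}, the partitions with $w(\lambda)=w$ correspond bijectively to the pairs $(\rho,\sigma)$ such that
\begin{equation}\label{pair}
\rho_1\le k+\ell(\rho)-1,\qquad \sigma_1\le k+\ell(\rho),
\end{equation}
where the largest part of the empty partition is $0$. Furthermore,
\[
|\lambda|=w_1+\cdots+w_k+mW(w)+m(|\rho|+|\sigma|),\qquad \delta(\lambda)=k+\ell(\rho)+\ell(\sigma).
\]

\noindent Step 2. Fix the pair $(\emptyset,\emptyset)$. For any other pair, move $\rho_1$ to $\sigma$ if $\rho_1\ge\sigma_1$, and move $\sigma_1$ to $\rho$ if $\rho_1<\sigma_1$. Both moves preserve \eqref{pair}, and they are inverse to each other.

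\noindent Step 3. Recover a partition from $w$ and the new pair by reversing Step 1.

The sums $|\rho|+|\sigma|$ and $\ell(\rho)+\ell(\sigma)$ are unchanged, while $j=\ell(\rho)$ changes by one. The fixed point contributes the right side of \eqref{wid}. \qed

For $m=2$ we have $w=1^k$, where $k$ is the number of odd parts, and the exponent in \eqref{wid} is $k^2$. This gives Theorems 3.1, 4.1 and 5.1 of \cite{CL}. For an even modulus and words with odd letters only, we obtain an involution of the kind described in \cite[Section 8]{CL}.

For example, let $m=3$ and $\lambda=(9,7,2)$. Then $r=312$, $w=12$ and $\rho=\sigma=(2)$. Step 2 gives $\rho=\emptyset$ and $\sigma=(2,2)$, so that
\[
9+7+2\ \leftrightarrow\ 10+8 .
\]
Both partitions have $\delta=4$.

\section{Estimates for the generating function}

In this section we collect the estimates needed for \eqref{growth}. From now on $c$ is admissible, $0<|q|<1$ and $u=-\log|q|$. We use the notation $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$. By an identity of Euler \cite[Corollary 2.2]{An},
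\[
K(z,q):=\frac{(q;q)_\infty}{(zq;q)_\infty}=\sum_{s\ge0}z^sq^s(q^{s+1};q)_\infty,\qquad |zq|<1 .
\]
Grouping the partitions in \eqref{fc} by their smallest part gives
\begin{equation}\label{contour}
\begin{split}
F_c(q):=\sum_{n\ge1}f_c(n)q^n&=-\sum_{s\ge1}c(s)q^s(q^{s+1};q)_\infty\\
&=-\frac1{2\pi i}\oint_{|z|=e^{u/2}}C(1/z)K(z,q)\frac{dz}z .
\end{split}
\end{equation}
Admissibility implies that, as $u\to0$,
\begin{equation}\label{Cbound}
|C(1/z)|\le\sum_{s\ge1}|c(s)|e^{-su/2}\le e^{o(1/u)}\qquad\text{for } |z|\ge e^{u/2}.
\end{equation}

If $f_c(n)=O(e^{b\sqrt n})$, then summation gives $|F_c(q)|\le e^{(b^2/4+o(1))/u}$. Conversely, if $F_c(q)=O(e^{B/u})$, then Cauchy's inequality at $u=\sqrt{B/n}$ gives $f_c(n)=O(e^{2\sqrt{Bn}})$. Hence
\begin{equation}\label{Lambda}
\Lambda_c:=\limsup_{|q|\to1}\,u\log^+|F_c(q)|=\gamma(c)^2/4 .
\end{equation}

Put $L(z)=\Li_2(z)-\pi^2/6$, with the principal branch of $\Li_2$, and let $\mathcal B$ be the circle $|\beta-\frac12|=\frac12$. For $|z|=1$ define
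\[
A(z)=\max_{\beta\in\mathcal B}\re(\beta L(z))=\frac{|L(z)|+\re L(z)}2=\Big(\re\sqrt{L(z)}\Big)^2,
\]
and let $A^*=\max_{|z|=1}A(z)$. If $L(z)\ne0$, the maximum over $\mathcal B$ is attained only at
$\beta(z)=\frac12\big(1+\overline{L(z)}/|L(z)|\big)$.

\begin{lem}\label{limit}
Let $(z,q)$ run through a sequence with $|z|\le e^{u/2}$, $z\to z_1$ and $q\to\zeta$, where $|\zeta|=1$. If $\zeta$ is not a root of unity, then $u\log|K(z,q)|\to0$. If $\zeta$ has order $k$, and $q=\zeta e^{-t}$ with $t\to0$ and $u/t\to\beta$, then $\beta\in\mathcal B$ and
\[
u\log|K(z,q)|\to k^{-2}\re\big(\beta L(z_1^k)\big).
\]
\end{lem}

\pf Since $u=\re t$, we have $u/t\in\mathcal B$. In the expansion
\[
u\log K(z,q)=\sum_{j\ge1}\frac{u(z^j-1)q^j}{j(1-q^j)},
\]
the $j$th term is at most $u/(j\sinh(ju/2))\le2/j^2$ in absolute value. It tends to $0$ if $\zeta^j\ne1$, and to $\beta(z_1^j-1)/j^2$ if $\zeta^j=1$. The lemma follows by dominated convergence. \qed

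Every sequence with $u\to0$ and $|z|\le e^{u/2}$ has a subsequence of this type. Therefore \eqref{contour} and \eqref{Cbound} give
\begin{equation}\label{upper}
\Lambda_c\le A^* .
\end{equation}

\begin{lem}\label{EM}
Let $|z_0|=1$, $z_0\ne1$ and $0<\phi<\pi/2$. There is a neighbourhood $U$ of $z_0$ such that, uniformly for $z\in U$, $|\arg t|\le\phi$ and $0<|t|\le1$,
\[
\frac1{(ze^{-t};e^{-t})_\infty}=(1-z)^{1/2}e^{\Li_2(z)/t}E(z,t),\qquad E(z,t)=1+O(|t|),
\]
where $E$ is holomorphic and nonzero in $z$.
\end{lem}

\pf If $U$ is small, the points $ze^{-rt}$ with $r\ge0$ stay at a fixed positive distance from $[1,\infty)$. So $h(r)=-\log(1-ze^{-rt})$ satisfies $h''(r)=O(|t|^2e^{-r\re t})$. The Euler--Maclaurin formula gives
\[
\sum_{j\ge1}h(j)=\int_0^\infty h(r)\,dr-\frac{h(0)}2+O(|t|),
\]
and the integral equals $\Li_2(z)/t$. \qed

\begin{lem}\label{A}
Let $\omega=e^{2\pi i/3}$. On the unit circle the following statements hold.
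\begin{itemize}
\item[\rm(i)] $A(z)=0$ if and only if $z=\pm1$.
\item[\rm(ii)] If $z\ne z_0$, $A(z)\le A(z_0)$ and $A(z_0)>0$, then $\re(\beta(z_0)L(z))<A(z_0)$.
\item[\rm(iii)] $A^*<4A(\omega)$.
\item[\rm(iv)] For every $M\ge4$, some primitive $M$th root of unity $z$ has $A(z)>A(\omega)$.
\end{itemize}
\end{lem}

\pf We have $L(\bar z)=\overline{L(z)}$. For $0\le\theta\le\pi$, write $L(e^{i\theta})=-X+iY$, where
\[
X=\frac{\theta(2\pi-\theta)}4,\qquad
Y=-\int_0^\theta\log\Big(2\sin\frac v2\Big)dv=\theta-\theta\log\theta+\frac{\theta^3}{72}+\frac{\theta^5}{14400}+\cdots .
\]
The function $X$ is increasing. The function $Y$ is strictly concave, vanishes at $0$ and $\pi$, and is largest at $\pi/3$. The number $A=A(e^{i\theta})$ is the nonnegative root of $Y^2=4A(X+A)$, so it increases with $Y$ and decreases with $X$. This proves (i), and shows that $A$ is strictly decreasing on $[\pi/3,\pi]$.

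If (ii) failed, we would have $A(z)=A(z_0)$ and $\beta(z)=\beta(z_0)$. Then $L(z)$ and $L(z_0)$ have the same argument, and hence the same modulus. But $L$ is injective on the circle, by the properties of $X$ and $Y$ just listed.

For (iii), we use the values
\begin{gather*}
Y(0.4)=0.76740\ldots,\quad Y'(0.4)=0.92296\ldots,\quad Y(\pi/3)=1.01494\ldots,\\
Y(0.6)=0.90950\ldots,\quad Y'(0.6)=0.52587\ldots,\quad Y(2\pi/3)=0.67662\ldots.
\end{gather*}
The last one gives $0.0509<A(\omega)<0.0511$. So it suffices to prove $A\le0.203$, that is,
\[
Y^2\le R(\theta):=0.203\,\theta(2\pi-\theta)+4(0.203)^2 .
\]
The tangents at $0.4$, $0.6$ and $\pi/3$ show that $Y$ is at most each of
\[
0.399+0.923\,\theta,\qquad 0.594+0.526\,\theta,\qquad 1.015 .
\]
Use these bounds on $[0,0.5]$, $[0.5,0.8]$ and $[0.8,\pi]$, respectively. Since $R$ is concave and increasing, only the points $0$, $0.5$ and $0.8$ need to be checked. There the squares of the bounds used are less than $0.160$, $0.741$ and $1.031$, while $R$ exceeds $0.164$, $0.751$ and $1.055$.

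For (iv), let $P(x)=(x+1)(x^2-4)$. Then $P(2\cos(2\pi/M))$ is a nonzero algebraic integer, so one of its conjugates has modulus at least $1$. Thus $|P(2\cos\theta)|\ge1$ for some primitive $M$th root of unity $e^{i\theta}$ with $0<\theta<\pi$. Now $|P|<1$ on $[-2,-1]$, and $|P(2\cos\theta)|\le12\theta^2$. Hence $1/4<\theta<2\pi/3$. If $\theta\ge\pi/3$, we are done by monotonicity. Otherwise $Y\ge Y(1/4)>0.596$ and $X<1.371$, which give $A>0.06$. \qed

\section{The growth rate for an arbitrary weight}

We now prove the main result of the paper.

\begin{thm}\label{main}
For every admissible $c$, we have
$\gamma(c)=\max_{z\in\Sigma_c}2\sqrt{A(z)}$, that is, \eqref{growth} holds.
\end{thm}

We shall use the P\'olya--Carlson theorem \cite{Ca}: a power series with integer coefficients that converges in the open unit disc either has the unit circle as a natural boundary, or is a rational function whose poles are roots of unity. The next proposition shows that any improvement on \eqref{upper} forces the second alternative.

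\begin{prop}\label{cont}
Let $|z_0|=1$ and $A(z_0)=A^*$. If $\Lambda_c<A^*$, then $C(1/z)$ continues analytically from $|z|>1$ to a neighbourhood of $z_0$.
\end{prop}

\pf Put $\beta_0=\beta(z_0)$, $\xi=\beta_0/|\beta_0|$ and $y(z)=\Li_2(z)-\Li_2(z_0)$. Note that $\re\xi=|\beta_0|>0$. By Lemma \ref{A}(ii) and the maximum principle,
\begin{equation}\label{neg}
\re(\xi y(z))<0\qquad\text{for } |z|\le1,\ z\ne z_0 .
\end{equation}
Fix $\phi$ with $|\arg\xi|<\phi<\pi/2$. Since $y'(z_0)=-z_0^{-1}\log(1-z_0)\ne0$, we may take the neighbourhood $U$ in Lemma \ref{EM} so that $y$ maps it conformally onto a disc $|y|<3\varrho$.

Choose a closed arc $I$ of the unit circle centred at $z_0$, and then $\delta>0$, so small that the region
\[
\Omega=\{e^rz: z\in I,\ 0\le r\le\delta\}
\]
lies in $U$, that $|y|\le\varrho/2$ on $\Omega$, and that $\re(\xi y)<0$ on the two radial sides of $\Omega$. Let $\Gamma$ be the arc $e^\delta I$, oriented counterclockwise. For $0<r<\delta$, let $\Gamma_r$ be the path with the same endpoints that runs inward along one side, then along $e^rI$, and then outward along the other side. Define
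\[
\Phi(z)=\frac{C(1/z)(1-z)^{1/2}}z,\qquad T(x)=\int_\Gamma\Phi(z)e^{xy(z)}dz .
\]
The function $T$ is entire. Let $H(x)$ be the maximum of $\re(xy(z))$ over $I$ and the two sides. Then $H\ge0$, $H$ vanishes on the ray through $\xi$, and $H$ has Lipschitz constant at most $\varrho/2$. Replacing $\Gamma$ by $\Gamma_r$ with $r$ small, we see that
\begin{equation}\label{apriori}
T(x)=O_\eta\big(e^{H(x)+\eta|x|}\big)\qquad\text{for every }\eta>0 .
\end{equation}

\noindent Step 1. For $|\arg x|\le\phi$ and $|x|\ge1$, put $q=e^{-1/x}$ and
\[
\widetilde T(x)=\int_\Gamma\Phi(z)E(z,1/x)e^{xy(z)}dz
=\frac{e^{-x\Li_2(z_0)}}{(q;q)_\infty}\int_\Gamma C(1/z)K(z,q)\frac{dz}z .
\]
We claim that there are $\epsilon>0$ and an open sector $V$ with vertex $0$, containing $\xi$ and contained in $|\arg x|<\phi$, such that
\begin{equation}\label{small}
|\widetilde T(x)|\le e^{-\epsilon|x|}\qquad\text{for all large } x\in V .
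\end{equation}
It suffices to show that $\limsup u\log|\widetilde T(x)|<0$ along every sequence with $|x|\to\infty$ and $x/|x|\to\xi$. Along such a sequence $ux\to\beta_0$. Lemma \ref{limit} with $z=0$ gives $u\log|(q;q)_\infty|\to-\pi^2\re\beta_0/6$, and so
\begin{equation}\label{norm}
u\log\big|(q;q)_\infty e^{x\Li_2(z_0)}\big|\to A^* .
\end{equation}

In \eqref{contour}, replace the arc $e^{u/2}I$ by $\Gamma$ and two radial segments. On the rest of the circle, Lemma \ref{limit} and \eqref{neg} show that $u\log|K|$ is eventually less than $A^*$ by a fixed amount. The same holds on the radial segments, where Lemma \ref{EM} gives $u\log|K|=A^*+\re(\beta_0y(z))+o(1)$ uniformly. In view of \eqref{Cbound} and the hypothesis $\Lambda_c<A^*$, we obtain
\[
\limsup\, u\log\left|\int_\Gamma C(1/z)K(z,q)\frac{dz}z\right|<A^* .
\]
Together with \eqref{norm}, this proves the claim. We may assume that $\epsilon\le\varrho/6$.

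\medskip\noindent Step 2. We transfer the decay from $\widetilde T$ to $T$. By Lemma \ref{EM} and Cauchy's inequalities on $|y|=2\varrho$, we have $E(z,1/x)-1=\sum_{j\ge0}h_j(x)y^j$ with $h_j(x)=O(|x|^{-1}(2\varrho)^{-j})$. Hence
\[
\widetilde T(x)-T(x)=\sum_{j\ge0}h_j(x)T^{(j)}(x).
\]
Suppose that a point $x$ has the property
\begin{equation}\label{peak}
|T(x+p)|\le|T(x)|e^{\varrho|p|}\qquad\text{for all } p\in\mathbb C .
\end{equation}
For $j\ge1$, Cauchy's inequality on $|p|=j/\varrho$ then gives
\[
|T^{(j)}(x)|\le j!\,(e\varrho/j)^j|T(x)|\le3\sqrt j\,\varrho^j|T(x)|,
\]
so that $\widetilde T(x)-T(x)=O(|T(x)|/|x|)$. By \eqref{small}, there is $R_0$ such that every $x\in V$ with $|x|\ge R_0$ and property \eqref{peak} satisfies $|T(x)|\le2e^{-\epsilon|x|}$.

Let $\Delta(x)$ be the distance from $x$ to the complement of $V$, so that $\Delta(x)\le|x|$. Put $\eta=\epsilon\Delta(\xi)/2$. For $R>0$, consider the weight
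\[
\psi_R(x)=H(x)+\eta|x|-\epsilon\Delta(x)+\epsilon\max(|x|-R,0).
\]
It has Lipschitz constant at most $\varrho$, and it satisfies
\[
\psi_R(x)\ge-\epsilon|x|,\qquad \psi_R(x)\ge H(x)+\eta|x|-\epsilon R .
\]
By \eqref{apriori}, applied with $\eta/2$, the function $|T|e^{-\psi_R}$ tends to $0$ at infinity. So it attains its maximum $M_R$ at some point $x_R$, and the Lipschitz bound shows that $x_R$ has property \eqref{peak}. There are three cases.
\begin{itemize}
\item[(1)] If $x_R\notin V$, then $\Delta(x_R)=0$, and \eqref{apriori} bounds $M_R$.
\item[(2)] If $|x_R|\le R_0$, then $M_R\le\max_{|x|\le R_0}|T(x)|e^{\epsilon|x|}$.
\item[(3)] Otherwise $|T(x_R)|\le2e^{-\epsilon|x_R|}$, and so $M_R\le2$.
\end{itemize}
All three bounds are independent of $R$. Letting $R\to\infty$, we find that
\begin{equation}\label{decay}
T(v\xi)=O(e^{-\eta v})\qquad\text{for } v\ge0 .
\end{equation}

\noindent Step 3. By \eqref{decay}, the function
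\[
J(w)=\xi\int_0^\infty T(v\xi)e^{-v\xi w}dv
\]
is holomorphic near $w=0$. Take $z_1$ close to $z_0$ with $\re(\xi y(z_1))>0$. Such points form an open set with $z_0$ in its closure, and by \eqref{neg} they lie in the interior of $\Omega$. If $r$ is small enough, then $\re(\xi y)<\re(\xi y(z_1))$ on $\Gamma_r$, and $z_1$ lies between $\Gamma_r$ and $\Gamma$. Fubini's theorem and the residue theorem give
\[
J(y(z_1))=\int_{\Gamma_r}\frac{\Phi(z)\,dz}{y(z_1)-y(z)}
=\int_\Gamma\frac{\Phi(z)\,dz}{y(z_1)-y(z)}+2\pi i\,\frac{\Phi(z_1)}{y'(z_1)} .
\]
Both $J(y(z_1))$ and the integral over $\Gamma$ are holomorphic in $z_1$ on a full disc about $z_0$. The part of this disc outside the unit circle is connected, so the formula continues $\Phi$, and hence $C(1/z)$, across $z_0$. \qed

\noindent{\it Proof of Theorem \ref{main}.} By \eqref{Lambda}, we must show that $\Lambda_c=\max_{\Sigma_c}A$. If $C$ is not rational, then $\Sigma_c$ is the whole circle by the P\'olya--Carlson theorem. In this case \eqref{upper} and Proposition \ref{cont} give $\Lambda_c=A^*$, as required.

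Suppose that $C$ is rational. Then $\Sigma_c$ is a finite set of roots of unity, closed under Galois conjugation, and
\begin{equation}\label{quasi}
c(s)=e(s)+\sum_{\alpha\in\Sigma_c}p_\alpha(s)\alpha^s,
\end{equation}
where the $p_\alpha$ are nonzero polynomials and $e$ has finite support. With $\partial=z\,d/dz$, we get
\begin{equation}\label{rat}
F_c(q)=-\sum_{\alpha\in\Sigma_c}p_\alpha(\partial)K(z,q)\big|_{z=\alpha}+(q;q)_\infty\sum_{\alpha\in\Sigma_c}p_\alpha(0)+F_e(q).
\end{equation}
The last two terms are bounded by a power of $1/u$, since $(q;q)_\infty$ has bounded coefficients and $(q^{s+1};q)_\infty=(q;q)_\infty/(q;q)_s$. Put
\begin{equation}\label{kappa}
\kappa_i(z,q)=\partial^i\log K(z,q)=\sum_{h\ge1}\frac{h^{i-1}z^hq^h}{1-q^h}.
\end{equation}
Then $\partial^jK/K$ is a combination, with positive coefficients, of the products $\kappa_{i_1}\cdots\kappa_{i_\nu}$ with $i_1+\cdots+i_\nu=j$, and $\kappa_1^j$ has coefficient $1$. For $|z|=1$, each $\kappa_i$ is bounded by a power of $1/u$. Hence Lemma \ref{limit} yields
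\[
\Lambda_c\le\max\{A(\alpha^k)/k^2:\ \alpha\in\Sigma_c,\ k\ge1\}.
\]

If $\Sigma_c\subseteq\{1,-1\}$, this gives $\Lambda_c=0$. Otherwise $\Sigma_c$ contains all primitive $M$th roots of unity for some $M\ge3$. Let $\alpha_0$ maximize $A$ on $\Sigma_c$. By Lemma \ref{A},
\begin{equation}\label{gap}
A(\alpha_0)\ge A(\omega)>A^*/4 .
\end{equation}
So the terms with $k\ge2$ do not matter, and $\Lambda_c\le A(\alpha_0)$.

For the reverse inequality, let $q=e^{-t}$ with $t=u/\beta(\alpha_0)$ and $u\to0$. By Lemma \ref{EM} and Cauchy's inequalities, at $z=\alpha_0$ we have $\kappa_1=-t^{-1}\log(1-\alpha_0)+O(1)$ and $\kappa_i=O(1/u)$. Thus $p_{\alpha_0}(\partial)K/K$ has exact order $u^{-\deg p_{\alpha_0}}$, and the term of \eqref{rat} with $\alpha=\alpha_0$ has modulus $e^{(A(\alpha_0)+o(1))/u}$. All other terms are exponentially smaller, by Lemma \ref{limit} and Lemma \ref{A}(ii). Hence $\Lambda_c=A(\alpha_0)$. \qed

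For sets, the theorem takes the following form. We write $\gamma(S)$ for the growth rate of $f_S$.

\begin{cor}\label{sets}
Let $S$ be any set of positive integers.
\begin{itemize}
\item[\rm(i)] We have $\gamma(S)=0$ if and only if $S$ eventually has period two.
\item[\rm(ii)] Otherwise $\gamma(S)\ge2\sqrt{A(\omega)}=0.4516\ldots$. Equality holds if and only if $S$ eventually agrees with a union of one or two residue classes modulo $3$.
\item[\rm(iii)] If $S$ is not eventually periodic, then $\gamma(S)=2\sqrt{A^*}$.
\end{itemize}
\end{cor}

\pf The indicator function $c$ of $S$ has a rational generating function exactly when it is eventually periodic. So (i), (iii) and the inequality in (ii) follow from Theorem \ref{main} and Lemma \ref{A}. By Lemma \ref{A}(iv), equality holds exactly when $\{\omega,\bar\omega\}\subseteq\Sigma_c\subseteq\{\pm1,\omega,\bar\omega\}$. This means that $c$ is eventually the sum of a function of period two and a nonconstant function of period three. Since $c$ takes only two values, the first function must be constant, by the Chinese remainder theorem. \qed

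For example, a sign-reversing involution on the partitions counted by $f_S(n)$ leaves at least $|f_S(n)|$ of them fixed. So for each $m\ge3$, every size-preserving, sign-reversing involution on $P_m$ has more than $e^{0.4516\sqrt n}$ fixed points of size $n$ for infinitely many $n$. The primes, the squarefree numbers and the powers of two all have the same rate $2\sqrt{A^*}$, which is numerically about $0.888$.

\section{The lacunary and the bounded cases}

In this section we determine when the cancellation is as strong as in \eqref{sq}.

\begin{thm}\label{lac}
Let $c$ be admissible.
\begin{itemize}
\item[\rm(i)] The sequence $f_c$ is lacunary if and only if $c(s+2)=c(s)$ for all $s\ge1$.
\item[\rm(ii)] The sequence $f_c$ is bounded if and only if $c(s+2)=c(s)$ for all $s\ge2$.
\end{itemize}
\end{thm}

The proof rests on three lemmas, which deal with exponential growth, finitely supported weights and polynomial weights.

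\begin{lem}\label{expo}
If $\gamma(c)>0$, then $f_c$ is not lacunary.
\end{lem}

\pf Write $\Lambda=\Lambda_c$. By Theorem \ref{main} and \eqref{gap}, we may fix $B$ with $A^*/4<B<\Lambda$. There is a constant $M$ such that
\[
|F_c(e^{-u-iv})|\le e^{B/u}\qquad\text{for } u\le1/M,\quad Mu\le|v|\le\pi .
\]
Indeed, a sequence with $u\to0$ and $|v|/u\to\infty$ leads to $\zeta\ne1$ or $\beta=0$ in Lemma \ref{limit}, and then the limit there is at most $A^*/4$.

Let $n\to\infty$ along a sequence realizing $\gamma(c)$, and put $u=\sqrt{\Lambda/n}$. Then $|f_c(n)|e^{-nu}=e^{(\Lambda+o(1))/u}$. Consider the real function
\[
G(x)=\frac1{2\pi}\int_{-Mu}^{Mu}F_c(e^{-u-iv})e^{ixv}dv,\qquad x\in\mathbb R .
\]
For all integers $j\ge1$ and $k\ge0$, uniformly,
\[
|G(j)-f_c(j)e^{-ju}|\le e^{B/u},\qquad |G^{(k)}(x)|\le(Mu)^ke^{(\Lambda+o(1))/u}.
\]
Put $\eta=(\Lambda-B)/4$, $k=\lfloor\eta/u\rfloor$ and $N=k/(e^2Mu)$. Then $N/n$ tends to a positive constant, and $k=o(N)$.

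Suppose that $f_c$ is lacunary. For large $n$ it has at least $N/2$ zeros in $[n,n+N]$, and we can select $k$ of them at mutual distances at least $N/(3k)$. Interpolate $G$ at these points by a polynomial of degree less than $k$. At $n$, the absolute values of the Lagrange basis polynomials sum to at most
\[
\sum_{j=1}^k\frac{(3k)^{k-1}}{(j-1)!\,(k-j)!}=\frac{(6k)^{k-1}}{(k-1)!}\le e^{3k}.
\]
The interpolation error at $n$ is at most $N^k\max|G^{(k)}|/k!\le e^{-k}e^{(\Lambda+o(1))/u}$. Consequently,
\[
|f_c(n)|e^{-nu}\le(1+e^{3k})e^{B/u}+e^{-k}e^{(\Lambda+o(1))/u}\le e^{(\Lambda-\eta+o(1))/u},
\]
which is a contradiction. \qed

\begin{lem}\label{finite}
Let $e$ have finite support with largest element $d\ge1$. Then $f_e(n)=O(n^{(d-1)/2})$, and $|f_e(n)|\gg n^{(d-1)/2}$ on a set of positive lower density.
\end{lem}

\pf Sylvester's identity \cite[Chapter 9]{An} gives
\[
(q^{s+1};q)_\infty=\sum_{k\ge0}(-1)^kq^{sk+k(3k+1)/2}(1-q^{2k+s+1})\frac{(q^{s+1};q)_k}{(q;q)_k}.
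\]
The last quotient counts the partitions in an $s\times k$ rectangle. It has degree $sk$, and its coefficients are at most $(k+1)^{s-1}$. For fixed $s$, the coefficient of $q^n$ therefore involves a bounded number of indices $k$, all of size $O(\sqrt n)$. This proves the upper bound.

For the lower bound, let $h$ be a positive multiple of $d!$. Then
\[
Q(q)=(1-q^h)^d\sum_{s=1}^d\frac{e(s)q^s}{(q;q)_s}
\]
is a polynomial of degree at most $dh$ with $Q(1)=e(d)h^d/d!$, and
\[
(1-q^h)^dF_e(q)=-(q;q)_\infty Q(q).
\]
For large $x$, there are $\gg\sqrt x$ numbers $p=k(3k\pm1)/2$ in $[x/4,x/2]$, each at distance $\gg\sqrt x$ from all other numbers of this form. Choose $h\asymp\sqrt x$ with $3dh$ smaller than these distances. For each such $p$, the coefficients of $q^p,\ldots,q^{p+dh}$ in $(q;q)_\infty Q(q)$ sum to $\pm Q(1)$. Hence
\[
2^d\sum_{|n-p|\le dh}|f_e(n)|\ge|Q(1)|\gg x^{d/2}.
\]
Summing over $p$ gives $\sum_{n\le x}|f_e(n)|\gg x^{(d+1)/2}$. Combined with the upper bound, this completes the proof. \qed

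\begin{lem}\label{poly}
For $a\ge1$, let $U_a(n)$ and $V_a(n)$ be the coefficients of $q^n$ in $\partial^aK(z,q)|_{z=1}$ and $\partial^aK(z,-q)|_{z=-1}$, respectively. For every $\epsilon>0$,
\[
U_a(n)=O(n^{a-1+\epsilon}),\qquad V_a(n)=O(n^{a-1/2+\epsilon}).
\]
For every $M$, we have $U_a(n)\ge Mn^{a-1}$ and $V_a(n)\ge Mn^{a-1/2}$ on a set of density one.
\end{lem}

\pf We have $K(1,q)=1$, and $K(-1,-q)=\vartheta:=\sum_{k\in\mathbb Z}q^{k^2}$ by Gauss's identity \cite[Corollary 2.10]{An}. The coefficients of $q^N$ in $\kappa_i(1,q)$ and $\kappa_i(-1,-q)$ are
\[
\sum_{h\mid N}h^{i-1}\qquad\text{and}\qquad(-1)^N\sum_{h\mid N}(-1)^hh^{i-1}.
\]
Both are $O(N^{i-1+\epsilon})$, so the upper bounds follow from the expansion described after \eqref{kappa}. The two coefficients agree for odd $N$. The second is nonnegative for even $N$, because doubling maps the odd divisors injectively to the even ones. Thus for the lower bounds we may discard every product except $\kappa_1^a$.

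Put $\chi=q/(1-q^2)$. Given $M'$, let $Z=\sum q^N$, summed over the odd $N$ with fewer than $M'$ divisors. These $N$ have density zero. Coefficientwise, $\kappa_1(-1,-q)$ dominates both $\chi$ and $M'(\chi-Z)$. Therefore $V_a(n)$ is at least the coefficient of $q^n$ in
\[
M'\vartheta\chi^a-M'\vartheta\chi^{a-1}Z .
\]
For large $n$, the coefficient in $\vartheta\chi^a$ is at least $b_an^{a-1/2}$, where $b_a>0$ depends only on $a$. The coefficients of $\vartheta\chi^{a-1}Z$ up to $q^x$ sum to $o(x^{a+1/2})$. Hence $V_a(n)\ge\frac12M'b_an^{a-1/2}$ on a set of density one, and $M'$ is arbitrary. The same argument applies to $U_a$, with $\vartheta$ omitted, $\chi=q/(1-q)$, and $N$ of either parity. \qed

\noindent{\it Proof of Theorem \ref{lac}.} If $c$ has period two, then $f_c$ is bounded and lacunary, by Euler's theorem and Theorem \ref{inv}. If $c(s+2)=c(s)$ for all $s\ge2$, then $f_c$ is bounded, by the case $d=1$ of Lemma \ref{finite}.

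Conversely, suppose that $c$ does not have period two. If $\gamma(c)>0$, then $f_c$ is unbounded, and it is not lacunary by Lemma \ref{expo}. If $\gamma(c)=0$, then Theorem \ref{main} and \eqref{quasi} give
\[
c(s)=\sum_{i=0}^a\alpha_is^i+(-1)^s\sum_{i=0}^b\alpha'_is^i+e(s),
\]
where $e$ has finite support, $\alpha_a\ne0$ if $a\ge1$, and $\alpha'_b\ne0$ if $b\ge1$. By \eqref{rat}, if $n$ is neither a square nor of the form $k(3k\pm1)/2$, then
\[
f_c(n)=f_e(n)-\sum_{i=1}^a\alpha_iU_i(n)-(-1)^n\sum_{i=1}^b\alpha'_iV_i(n).
\]
Let $d$ be the largest element of the support of $e$, if $e\ne0$. Let $\mu$ be the largest of the numbers
\[
a-1\ \ (\text{if } a\ge1),\qquad b-\tfrac12\ \ (\text{if } b\ge1),\qquad \tfrac{d-1}2\ \ (\text{if } e\ne0).
\]
At least one of them is present, and the first two cannot be equal.

If $\mu$ is one of the first two, then by Lemmas \ref{finite} and \ref{poly} the corresponding term exceeds any given multiple of $n^\mu$ in absolute value on a set of density one, while all other terms are $O(n^\mu)$. So $f_c$ is neither bounded nor lacunary.

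Otherwise $\mu=(d-1)/2$, and all terms other than $f_e(n)$ are $o(n^\mu)$. Lemma \ref{finite} then gives $|f_c(n)|\gg n^\mu$ on a set of positive lower density. So $f_c$ is not lacunary, and it can be bounded only if $d=1$. In that case $a=b=0$, and $c(s+2)=c(s)$ for all $s\ge2$. \qed

For example, $f_S$ is lacunary for exactly four sets: the empty set, the odd numbers, the even numbers and all positive integers. It is bounded for exactly four more, obtained from these by inserting or deleting the number $1$. The simplest is $S=\{1\}$, for which
\[
\sum_{n\ge1}f_S(n)q^n=-q+q^3+q^4+q^5-q^8-q^9-q^{10}-q^{11}-q^{12}+q^{16}+\cdots .
\]
For every other set $S$, no family of sign-reversing involutions can leave only a bounded number of fixed points of each size.

\end{document}
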